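\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{widthineq}{Width Inequality}
\newtheorem*{ML1}{Main Lemma~I}
\newtheorem*{ML2}{Main Lemma~II}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\iso}{Isom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An elementary proof of the width inequalities\\ for geodesic homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove Kokarev's width inequalities for equivariant maps into
locally compact Hadamard spaces without harmonic maps or compactness
theorems for Sobolev maps. The proof uses only the definition of the
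energy and the convexity of the displacement function. We also
determine when the main inequality holds without an additive constant.
\end{abstract}

\section{Introduction}
Let $u$ and $v$ be smooth maps between closed Riemannian manifolds $M$
and $M'$, joined by a homotopy $H$. Each $x\in M$ traces a curve
$s\mapsto H(s,x)$. The $L_2$-norm of the length of this curve, as a
function of $x$, is the {\it $L_2$-width} $W_2(H)$, and $H$ is {\it
geodesic} when all these curves are geodesics. Kappeler, Kuksin, and
Schroeder~\cite{KKS03,KKS05} bound the width in terms of the Dirichlet
energy $E$.

\begin{widthineq}
If $M'$ is non-positively curved, then any two smooth homotopic maps
$u,v:M\to M'$ are the ends of a geodesic homotopy $H$ with
$$
W_2(H)\leqslant C_\star(E^{1/2}(u)+E^{1/2}(v))+C,
$$
where $C_\star$ and $C$ depend on the maps only through their homotopy
class.
\end{widthineq}

Their proof passes through a similar estimate for maps of graphs.
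Kokarev~\cite{Ko} extends both estimates to equivariant maps into
locally compact Hadamard spaces, and his is the only proof we know of
in this generality. It compares a given map with the set of energy
minimisers. For this it needs uniformly Lipschitz minimising
sequences, the Lipschitz regularity of harmonic maps, the Rellich
theorem for metric targets, and the lower semicontinuity of the
energy, all taken from~\cite{KS}.

The aim of this note is to show that none of these tools is needed. We
compare a map with a single {\it point} of the target. On a
fundamental domain, an equivariant map of energy $E$ is at
$L_2$-distance $O(E^{1/2})$ from a point which the generators of the
group move by $O(E^{1/2})$. By convexity, such a point is at distance
$O(E^{1/2}+1)$ from a base point. The width inequality then follows
from the triangle inequality.

Both steps are proved in full below, and both come from known ideas.
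Bounded sublevel sets of the displacement function were used by
Korevaar and Schoen~\cite{KS97}. Its linear growth, our Main Lemma~II,
appears in Monod~\cite[Sect.~3]{Mo} and in Gelander, Karlsson, and
Margulis~\cite[Sect.~2]{GKM}. The closest earlier argument is
in~\cite[Sect.~3]{GKM}, where linear growth and the triangle
inequality bound the $L_2$-norm of an equivariant map on a locally
compact group by a double integral of squared distances. We bound the
corresponding double integral on a manifold by the energy. This is a
Poincar\'e inequality of a standard kind, and our derivation combines
the subdivision idea of~\cite[Sect.~1.3]{KS} with averaging over the
geodesic flow, as in Croke and Fathi~\cite{CF}. What this note adds is
the observation that these elementary arguments give all the width
inequalities of~\cite{Ko}, together with a correction concerning the
additive constant.

\section{Statements and discussion of results}
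\subsection{Width inequalities for equivariant maps}
Throughout, $(Y,d)$ is a locally compact Hadamard space, $\Gamma$ is a
group with a finite generating set $\Sigma$ containing the identity,
and $\rho:\Gamma\to\iso(Y)$ is a homomorphism. The {\it displacement
function} of $\rho$ is
$$
\delta(y)=\max_{s\in\Sigma}d(y,\rho(s)y),\qquad y\in Y.
$$
Its zeros are the fixed points of $\rho(\Gamma)$.

Suppose first that $\Gamma$ is the fundamental group of a closed
connected Riemannian manifold $M$, acting on the universal cover
$\tilde M$. We consider maps $u:\tilde M\to Y$ that are {\it
equivariant}, $u(gx)=\rho(g)u(x)$, and locally of class $W^{1,2}$;
their energy $E(u)$ is recalled in Sect.~\ref{prem}. Two such maps are
joined by exactly one geodesic homotopy $H$, and
$$
W_2(H)=\left(\int_Md^2(u(x),v(x))\,dx\right)^{1/2}.
$$

\begin{theorem}
\label{t1}
Let $\Gamma=\pi_1(M)$, and suppose that $\rho(\Gamma)$ has no fixed
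point on the ideal boundary of $Y$. Then there are constants $C_\star$
and $C$ such that
\begin{equation}
\label{L2width}
W_2(H)\leqslant C_\star(E^{1/2}(u)+E^{1/2}(v))+C
\end{equation}
for the geodesic homotopy $H$ between any two equivariant locally
$W^{1,2}$ maps $u$ and $v$. If $\rho(\Gamma)$ has no fixed point in
$Y$ either, then one can take $C=0$.
\end{theorem}

In~\cite[Th.~1]{Ko} the inequality is stated with $C=0$ whether or not
there is a fixed point in $Y$. (We refer to the arXiv version
throughout.) The constant is removed there by asserting that the
minimal energy is positive, which presupposes that there is no such
point. Without this assumption the statement with $C=0$ is false.

\begin{example*}
Let $M=\mathbf R/\mathbf Z$, and let the generator of $\Gamma$ act on
the strip $Y=\mathbf R\times[0,1]$ by $(a,b)\mapsto(-a,b)$. It swaps
the two ideal points. The constant maps $(0,0)$ and $(0,1)$ are
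equivariant and have zero energy, while $W_2(H)=1$.

Uniqueness of the fixed point is not enough either. Let $Y$ be the
compact convex set $\{z:\abs{z_k}\leqslant 1/k\text{ for all }k\}$ in
complex $\ell_2$, with standard basis $(e_k)$, and let the generator
multiply $z_k$ by $\exp(i/k)$. Only the origin is fixed. The
equivariant curve $t\mapsto k^{-1}\exp(it/k)e_k$ stays at distance
$1/k$ from the origin and has speed $1/k^2$.
\end{example*}

The next statement settles the case of a fixed point. Together with
Theorem~\ref{t1}, it gives the inequality with $C=0$ in every case in
which that inequality is true.

\begin{prop}
\label{fixed}
In the setting of Theorem~\ref{t1}, suppose that $\rho(\Gamma)$ fixes
$o\in Y$. Then one can take $C=0$ if and only if there is a constant
$c$ with
\begin{equation}
\label{gap}
d(o,y)\leqslant c\,\delta(y)\quad\text{for all}\quad y\in Y.
\end{equation}
This condition always holds when $Y$ is a Riemannian manifold without
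boundary.
\end{prop}

Now let $G$ be a finite connected graph with universal covering tree
$T$. We consider equivariant maps $u:T\to Y$ that are {\it locally
rectifiable}, that is, restrict to a rectifiable path on each edge. The
length $L(u)$ is the sum of the lengths of these paths over one lift
of each edge of $G$. The $L_\infty$-width of the geodesic homotopy from
$u$ to $v$ is $W_\infty(H)=\sup_x d(u(x),v(x))$.

\begin{theorem}
\label{t1g}
Let $\Gamma=\pi_1(G)$, and suppose that $\rho(\Gamma)$ has no fixed
point on the ideal boundary of $Y$. Then there are constants $C_\star$
and $C$ such that
\begin{equation}
\label{Linfwidth}
W_\infty(H)\leqslant C_\star(L(u)+L(v))+C
\end{equation}
for the geodesic homotopy $H$ between any two equivariant locally
rectifiable maps $u$ and $v$. If $\rho(\Gamma)$ has no fixed point in
$Y$ either, then one can take $C=0$.
\end{theorem}

For homomorphisms into a co-compact group, fixed points at infinity
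are allowed, provided that one of the maps may be translated. The
following theorem comprises~\cite[Th.~3 and~4]{Ko}.

\begin{theorem}
\label{t2}
Suppose that a group $\Lambda$ acts on $Y$ isometrically, properly and
co-compactly. Let $\Gamma$ be $\pi_1(M)$ or $\pi_1(G)$, let
$\rho:\Gamma\to\Lambda$ be any homomorphism, and let $Z$ be the
centraliser of $\rho(\Gamma)$ in $\Lambda$. Then there are constants
$C_\star$ and $C$ such that, for any maps $u$ and $v$ as in
Theorem~\ref{t1} or~\ref{t1g} respectively, the geodesic homotopy from
$u$ to $hv$ satisfies~\eqref{L2width} or~\eqref{Linfwidth}
respectively for some $h\in Z$. If $\rho(\Gamma)$ is infinite, then
one can take $C=0$.
\end{theorem}

\subsection{Conjugacies of finite lists}
Let $\Lambda$ be a finitely generated group with word length
$\abs{\cdot}$, acting isometrically on $Y$. Assume that for some
$o\in Y$ and some constant $\kappa$,
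\begin{equation}
\label{qi}
\abs{g}\leqslant\kappa\,(d(o,go)+1)\quad\text{for all}\quad g\in\Lambda.
\end{equation}
This holds for proper co-compact actions by the \v{S}varc--Milnor
lemma~\cite[I.8.19]{BH}. By the theorem of Lubotzky, Mozes, and
Raghunathan~\cite{LMR}, it also holds for irreducible lattices in
connected semi-simple Lie groups of real rank at least two, with
finite centre and no compact factors, acting on their symmetric
spaces. Thus the next theorem recovers the linear bounds
of~\cite[Th.~5 and~6]{Ko} for these groups.

\begin{theorem}
\label{group}
Assume~\eqref{qi}, and let $(a_i)$ and $(b_i)$ be conjugate lists of
$N$ elements of $\Lambda$. Among the elements $g\in\Lambda$ with
$b_i=g^{-1}a_ig$ for all $i$, the bound
$$
\abs{g}\leqslant C_\star\sum_{i=1}^N(\abs{a_i}+\abs{b_i})+C
$$
is satisfied
\begin{itemize}
\item[(i)] by all, if the $a_i$ have no common fixed point on the
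  ideal boundary of $Y$;
\item[(ii)] by at least one, if the action is proper and co-compact.
\end{itemize}
The constants depend on the lists only through their conjugacy class.
\end{theorem}

\section{Preliminaries}
\label{prem}
\subsection{Energy of maps to metric targets}
Let $n$ be the dimension of $M$ and $V$ its volume. Fix a bounded
Borel set $\Omega\subset\tilde M$ that meets each $\Gamma$-orbit
exactly once. Fix also a compactly supported smooth function
$\phi\geqslant 0$ on $\tilde M$ with $\sum_{g\in\Gamma}\phi(g^{-1}x)=1$.

Consider a measurable map $u:\tilde M\to Y$ whose distance to a point
of $Y$ is locally square integrable. Korevaar and
Schoen~\cite[Sect.~1]{KS} define its energy by means of the functions
$$
e_\varepsilon(u)(x)=\varepsilon^{-n-1}\int_{S_\varepsilon(x)}
d^2(u(x),u(z))\,d\sigma(z),
$$
where $\sigma$ is the area measure on the geodesic sphere
$S_\varepsilon(x)$. The map is locally $W^{1,2}$ when, as
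$\varepsilon\to 0$, the measures $e_\varepsilon(u)\,dx$ converge weakly
to a locally finite measure, the energy measure. For equivariant $u$
this measure descends to $M$, and $E(u)$ is its total mass. (For
smooth maps this is the Dirichlet energy up to a dimensional factor.)
Testing against $\phi$ gives
\begin{equation}
\label{energy}
E(u)=\lim_{\varepsilon\to 0}\int_Me_\varepsilon(u)\,dx,
\end{equation}
and we use nothing else about Sobolev maps. After changing $u$ on a
null subset of $\Omega$ and extending equivariantly, we may assume
that it is a Borel map.

\subsection{Hadamard spaces}
An Hadamard space is a complete CAT(0) space. Its ideal boundary
consists of geodesic rays, two rays being identified when the distance
between them stays bounded. We rely on two basic facts. First, closed
bounded subsets of the locally compact space $Y$ are
compact~\cite[I.3.7]{BH}. Second, the distance between two
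constant-speed geodesics is a convex function of the
parameter~\cite[II.2.2]{BH}. Applying this to a geodesic and its
images under the $\rho(s)$, we see that the continuous function
$\delta$ is convex: if $y_t$ is the point of $[y_0,y_1]$ with
$d(y_0,y_t)=t\,d(y_0,y_1)$, then
\begin{equation}
\label{convex}
\delta(y_t)\leqslant(1-t)\delta(y_0)+t\delta(y_1).
\end{equation}

An isometric action of $\Lambda$ is {\it proper} if each point is the
centre of a ball $B$ that meets $gB$ for only finitely many
$g\in\Lambda$. In this case the sets $\{g:d(o,go)\leqslant r\}$ are
finite. Otherwise there would be distinct $g_j$ with $g_jo$
convergent, and for a large fixed $j$ infinitely many $g_j^{-1}g_l$
would send $o$ into the ball $B$ centred at $o$.

\section{Proofs of the width inequalities}
The first lemma replaces a map by a point. It does not use the
curvature of $Y$.

\begin{ML1}
There is a constant $K$, depending only on $M$, $\Omega$, and $\Sigma$,
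such that for every equivariant locally $W^{1,2}$ map
$u:\tilde M\to Y$ some point $p\in Y$ satisfies
$$
\norm{d(u,p)}_{L_2(\Omega)}\leqslant KE^{1/2}(u)\qquad\text{and}\qquad
\delta(p)\leqslant KE^{1/2}(u).
$$
\end{ML1}
\begin{proof}
For $t>0$ and a unit vector $\xi\in T_x\tilde M$ put
$f_t(\xi)=d(u(x),u(\exp_xt\xi))$. By equivariance, $f_t$ is a function
on the unit tangent bundle of $M$. Let $\norm{f_t}$ be its $L_2$-norm
for the Liouville measure $d\xi\,dx$, which is invariant under the
geodesic flow $\Phi$. Cutting a geodesic into $k$ pieces of length
$\varepsilon=t/k$ gives
$f_t\leqslant\sum_{j=0}^{k-1}f_\varepsilon\circ\Phi_{j\varepsilon}$, and
hence $\norm{f_t}\leqslant t\norm{f_\varepsilon}/\varepsilon$. The area
element of $S_\varepsilon(x)$ is $(1+o(1))\varepsilon^{n-1}d\xi$,
uniformly in $x$ and $\xi$, so~\eqref{energy} says that
$\norm{f_\varepsilon}/\varepsilon\to E^{1/2}(u)$. Letting $k\to\infty$,
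we obtain
$$
\norm{f_t}\leqslant tE^{1/2}(u).
$$

Let $D=\bigcup_{s\in\Sigma}s\Omega\supset\Omega$, and let $r$ be its
diameter. For $x\in\Omega$, the image under $\exp_x$ of the closed
$r$-ball in $T_x\tilde M$ contains $D$. By compactness, the Jacobian
of $\exp_x$ on this ball is bounded in absolute value by a constant
$J$ independent of $x$. The area formula in polar coordinates gives
$$
\int_\Omega\int_Dd^2(u(x),u(z))\,dz\,dx\leqslant
J\int_0^r\norm{f_t}^2t^{n-1}dt\leqslant Jr^{n+2}E(u).
$$
Choose $x_0\in\Omega$ at which the inner integral does not exceed its
mean, and put $p=u(x_0)$. Then
$$
\norm{d(u,p)}^2_{L_2(D)}\leqslant V^{-1}Jr^{n+2}E(u),
$$
which gives the first inequality. For $s\in\Sigma$ and $x\in\Omega$,
equivariance implies
$$
d(p,\rho(s)p)\leqslant d(p,u(sx))+d(u(x),p).
$$
Taking $L_2(\Omega)$-norms, we find
$V^{1/2}\delta(p)\leqslant 2\norm{d(u,p)}_{L_2(D)}$, which gives the
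second.
\end{proof}

The second lemma is the width inequality for points;
compare~\cite{Mo,GKM}.

\begin{ML2}
Suppose that $\rho(\Gamma)$ has no fixed point on the ideal boundary
of $Y$. Then $\delta$ attains its infimum, and there is a constant $R$
such that
\begin{equation}
\label{points}
d(p,q)\leqslant R\,(\delta(p)+\delta(q)+2)\quad\text{for all}\quad
p,q\in Y.
\end{equation}
\end{ML2}
\begin{proof}
Fix $o\in Y$. The set $A=\{y:\delta(y)\leqslant\delta(o)+1\}$ is
closed and convex, and contains $o$. Suppose that it is unbounded. By
the Arzel\`a--Ascoli theorem, segments from $o$ to more and more
distant points of $A$ then subconverge to a ray in $A$. Each generator
moves the points of this ray by at most $\delta(o)+1$, so the ray
defines a fixed ideal point, contrary to the hypothesis. Hence $A$
lies in a ball of some radius $R$ about $o$. In particular, $A$ is
compact, and $\delta$ attains its infimum.

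Given $y\in Y$, put $t=1/(\delta(y)+1)$. By~\eqref{convex}, the point
of $[o,y]$ at distance $t\,d(o,y)$ from $o$ lies in $A$. Therefore
$d(o,y)\leqslant R(\delta(y)+1)$. Add these inequalities for $y=p$ and
$y=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Write $\mathcal E=E^{1/2}(u)+E^{1/2}(v)$, and let $p$ and $q$ be the
points that Main Lemma~I assigns to $u$ and $v$. By that lemma and the
triangle inequality in $L_2(\Omega)$,
\begin{equation}
\label{reduce}
W_2(H)\leqslant K\mathcal E+V^{1/2}d(p,q),\qquad
\delta(p)+\delta(q)\leqslant K\mathcal E.
\end{equation}
Now~\eqref{points} gives
$W_2(H)\leqslant K\mathcal E+V^{1/2}R(K\mathcal E+2)$, which
is~\eqref{L2width}. If there is no fixed point in $Y$, then
$m=\min\delta$ is positive. In this case $2\leqslant K\mathcal E/m$
by~\eqref{reduce}, so the additive term is absorbed into
$C_\star\mathcal E$.
\end{proof}

For graphs the counterpart of Main Lemma~I is immediate.

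\begin{proof}[Proof of Theorem~\ref{t1g}]
Fix a vertex $x_0\in T$ and a finite subtree $D$ that contains
$\Sigma x_0$ and projects onto $G$. Let $K$ be the number of its
edges. Then $u(D)$ has diameter at most $KL(u)$, and similarly for
$v$. With $p=u(x_0)$, $q=v(x_0)$, and $\mathcal L=L(u)+L(v)$, we get
\begin{equation}
\label{reduceg}
W_\infty(H)\leqslant K\mathcal L+d(p,q),\qquad
\delta(p)+\delta(q)\leqslant K\mathcal L.
\end{equation}
The preceding proof now applies with~\eqref{reduceg} in place
of~\eqref{reduce}.
\end{proof}

In the co-compact case only Main Lemma~II has to be changed. The first
half of the next proof is the usual argument for the co-compactness of
centralisers; see~\cite{Ru} for the case of a single isometry.

\begin{lemma}
\label{cocompact}
Let $\Lambda$ act on $Y$ isometrically, properly and co-compactly, and
let $Z$ be the centraliser of the image of $\rho:\Gamma\to\Lambda$.
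Then $\delta$ attains its infimum, and there is a constant $R$ such
that for all $p,q\in Y$ some $h\in Z$ satisfies
$$
d(p,hq)\leqslant R\,(\delta(p)+\delta(q)+2).
$$
\end{lemma}
\begin{proof}
Define $o$ and $A$ as above, and choose $r$ so that every point of $Y$
is within $r$ of the orbit $\Lambda o$. If $g\in\Lambda$ and $go$ is
within $r$ of a point of $A$, then
$$
d(o,g^{-1}\rho(s)g\,o)\leqslant 2r+\delta(o)+1\quad\text{for all}\quad
s\in\Sigma.
$$
By properness, such elements $g$ produce only finitely many lists
$(g^{-1}\rho(s)g)_{s\in\Sigma}$. They therefore lie in finitely many
cosets $Zg_1,\dots,Zg_l$. Thus every point of $A$ is within
$R=r+\max_jd(o,g_jo)$ of $Zo$. Since $\delta$ is $Z$-invariant, it
attains its infimum in the closed $R$-ball about $o$.

Given $y\in Y$, let $o'$ be a point of $Zo$ nearest to $y$, and put
$t=1/(\delta(y)+1)$. As $\delta(o')=\delta(o)$, the point of $[o',y]$
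at distance $t\,d(o',y)$ from $o'$ lies in $A$. Hence
$$
d(o',y)=\dist(y,Zo)\leqslant(1-t)\,d(o',y)+R,
$$
that is, $d(o',y)\leqslant R(\delta(y)+1)$. If $h_1o$ and $h_2o$, with
$h_1,h_2\in Z$, are such nearest points for $p$ and $q$, then
$h=h_1h_2^{-1}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Choose $p$ and $q$ as in the proof of Theorem~\ref{t1} or~\ref{t1g},
and then $h$ by Lemma~\ref{cocompact}. The map $hv$ is equivariant, and
$d(hv(x),hq)=d(v(x),q)$. So~\eqref{reduce}, respectively~\eqref{reduceg},
holds for the homotopy from $u$ to $hv$ with $d(p,hq)$ in place of
$d(p,q)$, and the inequality follows as before. If $\rho(\Gamma)$ is
infinite, then by properness it fixes no point of $Y$. Thus
$\min\delta>0$, and the additive term is again absorbed.
\end{proof}

We finish with Proposition~\ref{fixed}. Its ``only if'' part, on which
none of the inequalities depends, uses barycentres. The {\it
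barycentre} $b(\mu)$ of a finitely supported probability measure $\mu$
on $Y$ is the unique minimiser of $\int d^2(\cdot,z)\,d\mu(z)$. It
satisfies $d(b(\mu),b(\nu))\leqslant\int d(z,z')\,d\pi(z,z')$ for every
coupling $\pi$ of $\mu$ and $\nu$; see~\cite[Th.~6.3]{St}.

\begin{proof}[Proof of Proposition~\ref{fixed}]
If~\eqref{gap} holds, then $d(p,q)\leqslant c(\delta(p)+\delta(q))$,
and~\eqref{reduce} gives~\eqref{L2width} with $C=0$.

Suppose that $Y$ is a manifold. The group fixes no unit vector
$\xi\in T_oY$, since it would then fix a ray. By compactness of the
unit sphere, there is $c$ such that
$\abs{\xi}\leqslant c\max_{s}\abs{\rho(s)_*\xi-\xi}$ for all
$\xi\in T_oY$. The map $\exp_o$ is onto, equivariant, and does not
decrease distances, and $d(o,\exp_o\xi)=\abs{\xi}$. This
gives~\eqref{gap}.

Finally, suppose that~\eqref{L2width} holds with $C=0$. Given
$y\in Y$, let $u(x)$ be the barycentre of the points $\rho(g)y$,
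$g\in\Gamma$, taken with the weights $\phi(g^{-1}x)$. The map $u$ is
equivariant. For $x$ in the unit neighbourhood of $\Omega$, the
elements $g$ with non-zero weight are words in $\Sigma^{\pm1}$ of
length at most some $k$ independent of $x$ and $y$. They satisfy
$d(y,\rho(g)y)\leqslant k\delta(y)$. On this neighbourhood the coupling
inequality therefore gives
$$
d(u(x),y)\leqslant k\delta(y),\qquad
d(u(x),u(x'))\leqslant k\delta(y)\sum_g\abs{\phi(g^{-1}x)-\phi(g^{-1}x')}.
$$
So $u$ is Lipschitz, and $E^{1/2}(u)\leqslant k'\delta(y)$ with $k'$
independent of $y$. Applying~\eqref{L2width} to $u$ and the constant
map $o$, we obtain
$V^{1/2}(d(o,y)-k\delta(y))\leqslant C_\star k'\delta(y)$, which
is~\eqref{gap}.
\end{proof}

\section{Conjugating elements in isometry groups}
The bounds for conjugating elements follow directly from the
inequalities for points.

\begin{proof}[Proof of Theorem~\ref{group}]
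Fix a list $(c_i)$ in the conjugacy class. Let $\Gamma\subset\Lambda$
be generated by $\Sigma=\{e,c_1,\dots,c_N\}$, and let $\rho$ be the
inclusion. Write $a_i=k^{-1}c_ik$, and let $g_0$ be any element with
$b_i=g_0^{-1}a_ig_0$. For $p=ko$ and $q=kg_0o$ we have
$$
\delta(p)+\delta(q)=\max_id(o,a_io)+\max_id(o,b_io)\leqslant
\lambda\sum_{i=1}^N(\abs{a_i}+\abs{b_i}),
$$
where $\lambda$ is the largest distance by which a generator of
$\Lambda$ moves $o$. In case~(i) apply Main Lemma~II and put $h=e$; in
case~(ii) take $h$ from Lemma~\ref{cocompact}. In both cases $R$ is
determined by the action and the list $(c_i)$. Since $k^{-1}hk$
commutes with every $a_i$, the element $g=k^{-1}hkg_0$ conjugates
$(a_i)$ to $(b_i)$, and in case~(i) it equals $g_0$. Moreover,
$$
d(o,go)=d(p,hq)\leqslant R\,(\delta(p)+\delta(q)+2).
$$
Together with~\eqref{qi}, this proves the theorem.
\end{proof}

\begin{thebibliography}{99}
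\bibitem{BH} M.~R. Bridson, A.~Haefliger, {\it Metric spaces of
non-positive curvature.} Springer, Berlin, 1999.

\bibitem{CF} C.~Croke, A.~Fathi, An inequality between energy and
intersection. {\it Bull. London Math. Soc.} {\bf 22} (1990), 489--494.

\bibitem{GKM} T.~Gelander, A.~Karlsson, G.~A. Margulis, Superrigidity,
generalized harmonic maps and uniformly convex spaces. {\it Geom.
Funct. Anal.} {\bf 17} (2008), 1524--1550; arXiv:math/0606256.

\bibitem{KKS03} T.~Kappeler, S.~Kuksin, V.~Schroeder, Perturbations of
the harmonic map equation. {\it Commun. Contemp. Math.} {\bf 5}
(2003), 629--669.

\bibitem{KKS05} T.~Kappeler, S.~Kuksin, V.~Schroeder, Poincar\'e
inequalities for maps with target manifold of negative curvature. {\it
Mosc. Math. J.} {\bf 5} (2005), 399--414.

\bibitem{Ko} G.~Kokarev, On geodesic homotopies of controlled width
and conjugacies in isometry groups. {\it Groups Geom. Dyn.} {\bf 7}
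(2013), 911--929; arXiv:0709.3469.

\bibitem{KS} N.~Korevaar, R.~Schoen, Sobolev spaces and harmonic maps
for metric space targets. {\it Comm. Anal. Geom.} {\bf 1} (1993),
561--659.

\bibitem{KS97} N.~Korevaar, R.~Schoen, Global existence theorems for
harmonic maps to non-locally compact spaces. {\it Comm. Anal. Geom.}
{\bf 5} (1997), 333--387.

\bibitem{LMR} A.~Lubotzky, S.~Mozes, M.~S. Raghunathan, The word and
Riemannian metrics on lattices of semisimple groups. {\it Publ. Math.
Inst. Hautes \'Etudes Sci.} {\bf 91} (2000), 5--53.

\bibitem{Mo} N.~Monod, Superrigidity for irreducible lattices and
geometric splitting. {\it J. Amer. Math. Soc.} {\bf 19} (2006),
781--814; arXiv:math/0504241.

\bibitem{Ru} K.~Ruane, Dynamics of the action of a CAT(0) group on the
boundary. {\it Geom. Dedicata} {\bf 84} (2001), 81--99.

\bibitem{St} K.-T. Sturm, Probability measures on metric spaces of
nonpositive curvature. {\it Contemp. Math.} {\bf 338} (2003),
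357--390.
\end{thebibliography}

\end{document}
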